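\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\HH}{\mathbb H}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Tgn}{\mathcal T_{g,n}}
\newcommand{\Mgn}{\mathcal M_{g,n}}
\newcommand{\Sgn}{\Sigma_{g,n}}
\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Local rigidity of WP subvarieties via the maximum principle]{Local rigidity of Weil--Petersson subvarieties of the moduli space of curves via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Serv\'an's theorem that almost Weil--Petersson immersions into the moduli space $\Mgn$ are locally rigid. The distance from a deformed subvariety to the original one is subharmonic along algebraic curves. It grows too slowly to be nonconstant, and negative curvature forces the constant to be zero.
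\end{abstract}

\maketitle

\section{Introduction}

Fix $g,n$ with $3g-3+n>0$. Write $\Tgn$ for the Teichm\"uller space of a surface $\Sgn$ of genus $g$ with $n$ marked points, and $\pi:\Tgn\to\Mgn$ for its quotient by the pure mapping class group $\PMod(\Sgn)$. We use the terminology of Serv\'an~\cite{Ser}.

A complex submanifold of $\Tgn$ is \emph{Weil--Petersson} if, along with any two of its points, it contains the whole geodesic of the Weil--Petersson metric $g_{\WP}$ through them. It is \emph{almost Weil--Petersson} if some forgetful map carries it biholomorphically onto a Weil--Petersson submanifold. An \emph{almost Weil--Petersson immersion} is a proper orbifold immersion $f:X\to\Mgn$ onto a subvariety $N$ such that the irreducible components of $\pi^{-1}(N)$ are almost Weil--Petersson.

Such a map is \emph{locally rigid} if every holomorphic family
\[ f_t:X_t\to\Mgn, \qquad t\in\Delta, \]
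of proper immersions of quasi-projective varieties with $(X_0,f_0)=(X,f)$ has the form $f_t=f\circ g_t$, for biholomorphisms $g_t:X_t\to X$ depending holomorphically on $t$. Families are taken on a level cover of $\Mgn$; see Definition~\ref{def:deformation}. We give a new proof of the following result.

\begin{theorem}[\textbf{Local Rigidity}, {\cite[Theorem 1.1]{Ser}}]\label{theo:main}
Let $3g-3+n>0$. Every almost Weil--Petersson immersion $f:X\to\Mgn$ with $\dim X\geq1$ is locally rigid.
\end{theorem}

\begin{remark}
We also recover the stronger statement behind it, \cite[Theorem 3.7]{Ser}; see Theorem~\ref{theo:factor}. No result of \cite{Ser} is used in the proofs.
\end{remark}

\noindent\textbf{Examples.}
Pulling back complex structures along a branched cover of surfaces gives a map of Teichm\"uller spaces, called a covering construction. By \cite[Proposition 1.3]{Ser}, the totally marked covering constructions have almost Weil--Petersson images, and so do the regular ones apart from a low-complexity exception. For these examples Theorem~\ref{theo:main} answers a question of Arana-Herrera--Wright \cite[Question 10.6]{AHW}, who ask whether McMullen's rigidity theorem for Teichm\"uller curves \cite{McMrigid} extends to higher dimensions. In dimension one, Hu--Zuo \cite{HZ} have recently shown that $\Mgn$ contains only finitely many Weil--Petersson curves.

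\medskip\noindent\textbf{Earlier work.}
Let $M\subset\Tgn$ be almost Weil--Petersson, with stabilizer $\Gamma_M$. Serv\'an reduces Theorem~\ref{theo:main} to showing that a nonconstant holomorphic map from a curve to $\Mgn$, with monodromy in $\Gamma_M$, lifts into $M$. We keep this reduction, including its final covering space argument. The difference is in the treatment of curves.

In \cite{Ser} one builds an equivariant deformation retraction of the incomplete manifold $\Tgn$ onto a Weil--Petersson submanifold and shows that it decreases energy. One then shows that holomorphic maps minimize energy, using the Wirtinger inequality and a version of Stokes' theorem on noncompact curves due to Antonakoudis--Aramayona--Souto~\cite{AAS}. The almost Weil--Petersson case further uses the Imayoshi--Shiga theorem \cite{IS} and the absence of torsion in surface braid groups. We replace all of this by one maximum principle argument, Lemma~\ref{lemma:vanishing}. It needs no homotopy and no energy, and it does not require nearest points on $M$ to exist.

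The method has classical sources. Schoen--Yau \cite{SY} used the subharmonicity of the distance between two harmonic maps to prove uniqueness theorems. Greene--Wu \cite{GW} showed that convex functions on K\"ahler manifolds are plurisubharmonic. Touching a nonsmooth function from below by smooth ones is a standard device, explained in \cite{Wu}. In Teichm\"uller theory, the closest arguments concern irreducibility of monodromy. Over a compact base, McMullen \cite[p.~136]{McMdyn} applies the maximum principle to length functions. Over a quasi-projective base, De Pool--Souto \cite{DPS} prove that the squared distance to a boundary stratum is strictly convex, and conclude by an energy argument. Like them, we handle incompleteness by stopping short of the convex set.

\medskip\noindent\textbf{Paper overview.}
Section~\ref{section:prelim} lists the three facts about $g_{\WP}$ that we use. Section~\ref{section:deformation} fixes the orbifold conventions and states Theorem~\ref{theo:factor}. Section~\ref{section:curves} proves that theorem for curves. The key point is that \emph{a normal coordinate function is strictly plurisubharmonic along its own positive axis}, and that these functions touch distance functions from below. Section~\ref{section:rigidity} deduces Theorems~\ref{theo:factor} and~\ref{theo:main}.

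\section{Weil--Petersson geometry}\label{section:prelim}

Write $\Tt=\Tgn$. Let $\langle\cdot,\cdot\rangle$ be the real inner product given by $g_{\WP}$, let $d$ be its distance function, and let $J$ be the complex structure. We use the following standard facts.

\begin{enumerate}
\item[(W1)] The metric $g_{\WP}$ is K\"ahler \cite{Ahl} and has negative sectional curvature \cite{Tro,Wol86}. The group $\PMod(\Sgn)$ acts properly discontinuously by holomorphic isometries.
\item[(W2)] Any two points are joined by a unique geodesic, whose length is their distance. For each $q\in\Tt$, the map $\exp_q$ is a diffeomorphism from its domain onto $\Tt$, and its inverse $\log_q:\Tt\to T_q\Tt$ is $1$-Lipschitz. The space $(\Tt,d)$ is CAT(0). See \cite[Section 5]{Wol87} and \cite{Wol03}.
\item[(W3)] Every holomorphic map from the hyperbolic plane $\HH^2$ to $(\Tt,d)$ is Lipschitz. Indeed, the Kobayashi metric of $\Tt$ is the Teichm\"uller metric \cite{Roy}, a multiple of which dominates $g_{\WP}$ \cite[Proposition 2.4]{McMkahler}.
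\end{enumerate}

A subset $K\subset\Tt$ is \emph{convex} if it contains the geodesic segment between any two of its points. In a CAT(0) space, complete or not, $s\mapsto d(\alpha(s),\beta(s))$ is convex for any two geodesic segments $\alpha,\beta$ \cite[Proposition II.2.2]{BH}. Letting the endpoints of $\beta$ range over a nonempty convex set $K$ shows that $d(\cdot,K)$ is convex along geodesics.

\medskip\noindent\textbf{Plurisubharmonic functions.}
Let $b$ be a smooth real function on a K\"ahler manifold, and let $\phi(z)$ be a holomorphic disk in that manifold. Since $J$ is parallel,
\begin{equation}\label{eq:levi}
4\,\partial_z\partial_{\bar z}(b\circ\phi)=\Hess b(w,w)+\Hess b(Jw,Jw),\qquad w=d\phi_z(1).
\end{equation}
The function $b$ is \emph{strictly plurisubharmonic} at a point if the right side is positive for every nonzero tangent vector $w$ there. This is an open condition.

\begin{definition}[\textbf{Almost Weil--Petersson}]\label{def:almost}
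A complex submanifold $M\subset\Tt$ is \emph{almost Weil--Petersson} if there is a forgetful map $\Ff:\Tt\to\Tt_{g,m}$, with $m\leq n$ and $3g-3+m>0$, that restricts to a biholomorphism from $M$ onto a Weil--Petersson complex submanifold $M'$. The stabilizer of $M$ in $\PMod(\Sgn)$ is denoted $\Gamma_M$.
\end{definition}

The map $\Ff$ is holomorphic, and it is equivariant for the forgetful homomorphism $\Ff_*:\PMod(\Sgn)\to\PMod(\Sigma_{g,m})$. The set $M'$ is convex and closed.\footnote{For $q\in M'$, the map $\log_q$ embeds $M'$ in $T_qM'$, so its image contains a neighborhood of $0$ in $T_qM'$. Extending geodesics gives $M'=\log_q^{-1}(T_qM')$.}

\section{Orbifold maps and their deformations}\label{section:deformation}

Our conventions follow \cite[Definitions 3.5 and 5.2]{Ser}. Let $X=\widetilde X/\Gamma_X$, where $\widetilde X$ is a connected complex manifold and $\Gamma_X$ acts properly discontinuously by biholomorphisms, with a finite index subgroup acting freely. An orbifold map $f:X\to\Mgn$ is given by a holomorphic map $\tilde f:\widetilde X\to\Tt$ that is equivariant for a homomorphism $f_*:\Gamma_X\to\PMod(\Sgn)$. It is an \emph{almost Weil--Petersson immersion} if $f$ is proper, $f(X)$ is a subvariety, and $\tilde f$ is an immersion onto an irreducible component $M$ of $\pi^{-1}(f(X))$ that is an almost Weil--Petersson submanifold.

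\medskip\noindent\textbf{Level structures.}
For $L\geq3$ the level $L$ subgroup $\PMod(\Sgn)[L]$ has finite index and is torsion free. Hence $\Tt$ is the universal cover of the manifold $\Mgn[L]=\Tt/\PMod(\Sgn)[L]$. Choose a finite index subgroup of $\Gamma_X$ that acts freely and that $f_*$ maps into $\PMod(\Sgn)[L]$. The quotient $X[L]$ of $\widetilde X$ by this subgroup is a manifold, and $\tilde f$ induces a map $f[L]:X[L]\to\Mgn[L]$.

\begin{definition}[\textbf{Deformations}]\label{def:deformation}
A \emph{deformation} of $f$ consists of a holomorphic submersion $\Xx\to\Delta$ from a complex manifold to the unit disk, with fibers $X_t$, and a holomorphic map $F:\Xx\to\Mgn[L]$, with restrictions $F_t=F|_{X_t}$, such that:
\begin{enumerate}
\item $(X_0,F_0)=(X[L],f[L])$ for some choices as above;
\item $\Xx\to\Delta$ is a trivial smooth fiber bundle;
\item every $X_t$ is quasi-projective and every $F_t$ is a proper immersion.
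\end{enumerate}
It is \emph{trivial} if $F=F_0\circ\Psi$ for a holomorphic map $\Psi:\Xx\to X_0$ that restricts to a biholomorphism on each fiber. The map $f$ is \emph{locally rigid} if all of its deformations are trivial.
\end{definition}

By (2), a deformation does not change the monodromy. The next theorem says that the monodromy alone confines the image.

\begin{theorem}[{cf. \cite[Theorem 3.7]{Ser}}]\label{theo:factor}
Let $M\subset\Tt$ be an almost Weil--Petersson submanifold, and let $Y$ be an irreducible quasi-projective variety with universal cover $\widetilde Y$. If $\phi:\widetilde Y\to\Tt$ is holomorphic, nonconstant, and equivariant for a homomorphism $\rho:\pi_1(Y)\to\Gamma_M$, then $\phi(\widetilde Y)\subset M$.
\end{theorem}

\begin{remark}
In \cite{Ser} the source may be an irreducible orbifold with a finite cover whose normalization is quasi-projective. That version follows by taking $Y$ to be this normalization.
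\end{remark}

\section{The case of a curve}\label{section:curves}

Throughout this section $C$ is a \emph{finite type curve}, that is, a compact connected Riemann surface with finitely many points (possibly none) removed.

\begin{proposition}\label{prop:curves}
Theorem~\ref{theo:factor} holds for $Y=C$.
\end{proposition}

We begin with the only curvature computation of the paper. For $q\in\Tt$ and a unit vector $\nu\in T_q\Tt$, consider the normal coordinate function
\[ \lambda_\nu:\Tt\to\mathbb R,\qquad \lambda_\nu(x)=\langle\log_qx,\nu\rangle. \]

\begin{lemma}[\textbf{Normal coordinates}]\label{lemma:normal}
If $p=\exp_q(r\nu)$ with $r>0$, then $\lambda_\nu$ is strictly plurisubharmonic near $p$.
\end{lemma}

\begin{proof}
By (W2) we have $\|\log_qx-r\nu\|\leq d(x,p)$. Squaring gives
\[ 2r\lambda_\nu(x)\geq d(x,q)^2-d(x,p)^2+r^2. \]
Both sides are smooth and they agree at $x=p$, so their Hessians at $p$ satisfy the same inequality. Let $\sigma:[0,1]\to\Tt$ be the geodesic from $q$ to $p$. Given $w\in T_p\Tt$, let $V$ be the Jacobi field along $\sigma$ with $V(0)=0$ and $V(1)=w$. The second variation formula for $d(\cdot,q)^2$ yields
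\[ r\Hess\lambda_\nu(w,w)\geq\left(\int_0^1\|V'\|^2\,dt-\|w\|^2\right)+\int_0^1-\langle R(V,\sigma')\sigma',V\rangle\,dt. \]
The first term is nonnegative by Cauchy--Schwarz, since $\|w\|\leq\int_0^1\|V'\|\,dt$. By negative curvature the second term is nonnegative, and it is positive unless $w\in\mathbb R\,\sigma'(1)$. For $w\neq0$, the vectors $w$ and $Jw$ cannot both lie on this real line. Hence $\Hess\lambda_\nu(w,w)+\Hess\lambda_\nu(Jw,Jw)>0$.
\end{proof}

In the next two lemmas, the pair $(Z,h)$ is either of the following:
\begin{enumerate}
\item[(a)] $Z=\Tt$ and $h(x)=d(x,K)$, where $K\subset\Tt$ is nonempty and convex;
\item[(b)] $Z=\Tt\times\Tt$ and $h(x_1,x_2)=d(x_1,x_2)$.
\end{enumerate}

\begin{lemma}[\textbf{Support functions}]\label{lemma:support}
Let $p\in Z$ with $h(p)>0$. There is a smooth function $b\leq h$ on $Z$, with $b(p)=h(p)$, that is strictly plurisubharmonic near $p$.
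\end{lemma}

\begin{proof}
\emph{Case (a).} Choose $0<r<h(p)$ so small that the sphere $S$ of radius $r$ about $p$ is compact, and let $q$ minimize $h$ on $S$. Every geodesic from $p$ to $K$ crosses $S$, so $h(q)\leq h(p)-r$. Equality holds because $h$ is $1$-Lipschitz. Write $p=\exp_q(r\nu)$, so that $d(\cdot,p)$ has gradient $-\nu$ at $q$.

Given $x\in\Tt$, let $\alpha(s)=\exp_q(s\log_qx)$. Since $h$ is convex and $1$-Lipschitz, as $s\downarrow0$ we have
\[ (1-s)h(q)+sh(x)\geq h(\alpha(s))\geq h(p)-d(\alpha(s),p)=h(q)+s\lambda_\nu(x)+o(s). \]
Thus $h(x)\geq h(q)+\lambda_\nu(x)$, with equality at $x=p$. By Lemma~\ref{lemma:normal} we may take $b=h(q)+\lambda_\nu$.

\medskip\noindent\emph{Case (b).} Write $p=(p_1,p_2)$ and let $q$ be the midpoint of $p_1$ and $p_2$. Then $p_1=\exp_q(r\nu)$ and $p_2=\exp_q(-r\nu)$ for a unit vector $\nu$ and some $r>0$. By (W2),
\[ d(x_1,x_2)\geq\|\log_qx_1-\log_qx_2\|\geq\lambda_\nu(x_1)+\lambda_{-\nu}(x_2), \]
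with equality at $p$. Take $b$ to be the right side, and apply Lemma~\ref{lemma:normal} in each factor.
\end{proof}

\begin{lemma}[\textbf{Vanishing}]\label{lemma:vanishing}
Let $\phi:\widetilde C\to Z$ be holomorphic and nonconstant. If $h\circ\phi$ is $\pi_1(C)$-invariant, then $h\circ\phi=0$.
\end{lemma}

\begin{proof}
Let $u:C\to[0,\infty)$ be the continuous function induced by $h\circ\phi$.

\medskip\noindent\emph{Step 1: $u$ is subharmonic.} We check the sub-mean value inequality on small circles about each point. At a zero of $u$ it is trivial. At any other point, Lemma~\ref{lemma:support} and \eqref{eq:levi} give a function $b\circ\phi$ that is subharmonic nearby, is at most $u$, and equals $u$ at the center. The inequality for $b\circ\phi$ implies the one for $u$.

\medskip\noindent\emph{Step 2: $u$ is constant.} Choose disjoint coordinate neighborhoods $\{0<|z|<1\}$ of the punctures. In each of them, the map $\tau\mapsto z=e^{i\tau}$ lifts to a holomorphic map from the upper half plane $\HH^2$ to $\widetilde C$. By (W3) and the triangle inequality, $\tau\mapsto u(e^{i\tau})$ is Lipschitz on $\HH^2$. The hyperbolic distance from $i$ to $\tau$ is at most $|\operatorname{Re}\tau|+|\log\operatorname{Im}\tau|$. Since $\operatorname{Im}\tau=\log(1/|z|)$ and $\operatorname{Re}\tau$ may be taken bounded,
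\[ u(z)=O\bigl(\log\log(1/|z|)\bigr)\qquad\text{as }z\to0. \]
So for each $\varepsilon>0$ the subharmonic function $u+\varepsilon\log|z|$ tends to $-\infty$ at the puncture. By the maximum principle it is at most $\max_{|z|=1/2}u$ on $\{0<|z|<1/2\}$. Letting $\varepsilon\to0$ gives the same bound for $u$. Hence $u$ attains its supremum over $C$ on the compact complement of these smaller punctured disks. By the maximum principle, $u$ is constant.

\medskip\noindent\emph{Step 3: The constant is zero.} Suppose that it is positive. Pick $z_0\in\widetilde C$ with $d\phi_{z_0}\neq0$, and let $b$ be given by Lemma~\ref{lemma:support} at $\phi(z_0)$. Then $b\circ\phi\leq h\circ\phi\equiv b(\phi(z_0))$, so $b\circ\phi$ has a maximum at $z_0$. But its Laplacian at $z_0$ is positive by \eqref{eq:levi}, a contradiction.
\end{proof}

\begin{remark}
Case (b) shows that a nonconstant equivariant holomorphic map $\widetilde C\to\Tt$ is determined by its monodromy. This is the rigidity theorem of Imayoshi--Shiga \cite{IS}.
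\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
We may replace $C$ by a finite unbranched cover, as this changes neither $\widetilde C$ nor $\phi$. It suffices to find a $\rho$-equivariant holomorphic map $\psi:\widetilde C\to M$. Indeed, $d(\phi,\psi)$ is then $\pi_1(C)$-invariant, so case (b) of Lemma~\ref{lemma:vanishing}, applied to $(\phi,\psi)$, gives $\phi=\psi$. Let $\Ff$ and $M'$ be as in Definition~\ref{def:almost}.

Suppose first that $\Ff\circ\phi$ is nonconstant. The group $\Ff_*(\Gamma_M)$ preserves $M'$, so the function $d(\Ff\circ\phi,M')$ is $\pi_1(C)$-invariant. It vanishes by case (a) of Lemma~\ref{lemma:vanishing}, applied in $\Tt_{g,m}$. As $M'$ is closed, $\Ff\circ\phi$ takes values in $M'$. The biholomorphism $\Ff|_M$ is equivariant, so we may take $\psi=(\Ff|_M)^{-1}\circ\Ff\circ\phi$.

Suppose instead that $\Ff\circ\phi$ is constant. Then the image of $\Ff_*\circ\rho$ fixes a point of $\Tt_{g,m}$, so it is finite by (W1). After passing to a finite cover of $C$, it is trivial. Now $\Ff(\rho(\gamma)x)=\Ff(x)$ for all $\gamma\in\pi_1(C)$ and $x\in M$. Since $\Ff|_M$ is injective, $\rho(\gamma)x=x$. So any constant map to $M$ serves as $\psi$.
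\end{proof}

\section{Rigidity}\label{section:rigidity}

It remains to pass from curves to varieties, and then to deformations. Both steps are adapted from \cite[Section 5]{Ser}. Working on universal covers avoids the analysis of the normalization of $f(X)$ used there.

\begin{proof}[Proof of Theorem~\ref{theo:factor}]
The map $\bar\phi:Y\to\Mgn$ induced by $\phi$ is nonconstant, because $\widetilde Y$ is connected and $\pi$ has discrete fibers. Let $\tilde y\in\widetilde Y$ lie over $y\in Y$, and choose $y'\in Y$ with $\bar\phi(y')\neq\bar\phi(y)$. Any two points of an irreducible variety lie on an irreducible algebraic curve in it \cite[Section 6, Lemma]{Mum}. Normalizing such a curve gives a holomorphic map $j:C\to Y$ from a finite type curve, with $y,y'\in j(C)$. Choose a lift $\tilde\jmath:\widetilde C\to\widetilde Y$ whose image contains $\tilde y$. Then $\phi\circ\tilde\jmath$ is nonconstant and equivariant for $\rho\circ j_*$. Proposition~\ref{prop:curves} gives $\phi(\tilde y)\in M$.
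\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $F:\Xx\to\Mgn[L]$ be a deformation of $f$, and let $M=\tilde f(\widetilde X)$.

\medskip\noindent\emph{Step 1: The deformation stays in $M$.} Each inclusion $X_t\subset\Xx$ is a homotopy equivalence. So the preimage $\widetilde X_t$ of $X_t$ in the universal cover $\widetilde\Xx$ is the universal cover of $X_t$. Lift $F$ to a map $\widetilde F:\widetilde\Xx\to\Tt$ with $\widetilde F(\widetilde X_0)=M$. This lift is equivariant for a homomorphism $\rho:\pi_1(\Xx)\to\PMod(\Sgn)[L]$. Since $\pi_1(\Xx)$ preserves $\widetilde X_0$, the image of $\rho$ lies in
\[ \Gamma_M[L]:=\Gamma_M\cap\PMod(\Sgn)[L]. \]
The restriction of $\widetilde F$ to each $\widetilde X_t$ is an immersion, and it is nonconstant because $\dim X\geq1$. By Theorem~\ref{theo:factor}, $\widetilde F$ takes values in $M$. Hence $F$ factors into holomorphic maps of complex manifolds
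\[ \Xx\xrightarrow{\ G\ }M/\Gamma_M[L]\xrightarrow{\ \iota\ }\Mgn[L]. \]

\medskip\noindent\emph{Step 2: Trivialization.} Put $G_t=G|_{X_t}$. Since $F_t=\iota\circ G_t$ is a proper immersion, so is $G_t$. As $\dim X_t=\dim M$, it is a proper local biholomorphism, and hence a covering map.

The inclusion $X_0\subset\Xx$ is an isomorphism on fundamental groups. So $G$ lifts through the covering $G_0$: there is a holomorphic map $\Psi:\Xx\to X_0$ with $G=G_0\circ\Psi$ and $\Psi|_{X_0}=\mathrm{id}$. In particular $F=F_0\circ\Psi$.

Each restriction $\Psi|_{X_t}$ is a map between connected coverings of $M/\Gamma_M[L]$, so it is itself a covering. It is surjective on fundamental groups, because both the inclusion $X_t\subset\Xx$ and the retraction $\Psi$ are. Thus it has one sheet and is a biholomorphism. The deformation is trivial.
\end{proof}

\begin{remark}
In \cite[Definition 5.2]{Ser} the projection $\Xx\to\Delta$ is also required to be a closed map, which we did not need. Under that requirement, \cite[Theorem 5.3]{Ser} drops the hypothesis that the $F_t$ are immersions, at the cost of shrinking $\Delta$. This version follows as well. The points of $\Xx$ where $dF_t$ is not injective form a closed set disjoint from $X_0$. Its image in $\Delta$ therefore misses a disk about $0$, and Theorem~\ref{theo:main} applies over that disk.
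\end{remark}

\end{document}
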